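\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\cl}{cl}

\title[Extremal matroids and large hyperplanes]{A short proof that
  cycle matroids of complete graphs are extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Joseph Bonin proved that, subject to restrictions on the sizes of
  flats, the cycle matroid of a complete graph is the only simple
  matroid of its rank and size with the greatest number of $3$-point
  lines.  This confirmed the conjecture of Ferroni and Fink that it
  gives a vertex of their polytope of unlabeled matroids.  We give a
  short, self-contained proof of this characterization, under fewer
  hypotheses, in which one double count of hyperplanes produces the
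  vertices of the graph.  Counting with hyperplanes also removes the
  inductions and case analysis from the proof of Bonin's companion
  theorem on Dowling geometries.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Building on work of Derksen and Fink \cite{DF}, Ferroni and Fink
\cite{FF} assigned a point in a real vector space to each rank-$r$
matroid on $n$ elements, in such a way that the real-valued valuative
invariants become the linear functionals.  The convex hull of these
points is the polytope $\Omega_{r,n}$, and a matroid is
\emph{extremal} if its point is a vertex.  They conjectured that the
cycle matroid $M(K_{r+1})$ of a complete graph is extremal.  Bonin
settled this with the following characterization \cite[Theorem
5.2]{Bonin}.
\begin{quote}
  \emph{Consider the simple rank-$r$ matroids of size $\binom{r+1}{2}$
    whose lines have size $2$ or $3$, whose planes have size $3$, $4$,
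    or $6$, and whose rank-$h$ flats, for $4\leq h<r$, have size at
    most $\binom{h+1}{2}$.  Each has at most $\binom{r+1}{3}$ lines of
    size $3$ and, up to isomorphism, only $M(K_{r+1})$ has that many.}
\end{quote}

The difficulty lies in the case of equality.  The proof in
\cite{Bonin} examines flats of ranks three, four, and five in order to
locate the $6$-point planes, counts those planes, and then invokes an
earlier characterization of $M(K_{r+1})$ due to Bonin and Miller
\cite[Theorem 3.2]{BM}.  For $r\geq 5$, the treatment of truncations
in \cite[Theorem 5.4]{Bonin} gives a second route.  It avoids
\cite{BM} by working out the structure of the planes, labeling the
elements by edges, and checking, one family of triangles at a time,
that triangles are lines.  These are the only proofs that we know of.

Our proof needs neither the theorem of Bonin and Miller nor any
checking of triangles.  We look for the vertices of the graph instead.
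The edges of $K_{r+1}$ that avoid a given vertex form a hyperplane of
size $\binom{r}{2}$.  In any matroid that attains the bound, the count
that proves the bound also shows that each element is the intersection
of the hyperplanes of this size that contain it, and that there are
exactly $r-1$ of them.  By double counting, there are $r+1$ such
hyperplanes in all.  Each element therefore lies outside exactly two
of them, and it is the edge that joins those two.  The hypotheses on
lines and on flats of rank five or more are never used.

Several ingredients are not new.  The count that gives the bound is
Bonin's, and we reprove the part of it that we need.  Hyperplanes of
size $\binom{r}{2}$ are the subject of \cite[Theorem 5.3]{Bonin}, but
that result is deduced from the characterization above, whereas we
argue in the opposite direction.  Recognizing a graphic matroid from
hyperplanes that play the role of vertices is a classical idea; see
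Sachs \cite{Sachs} and Seymour \cite{Seymour}.  What we add is the
count of hyperplanes that connects these ingredients.

Section \ref{sec:background} records the facts about $\Omega_{r,n}$
that turn such characterizations into statements about vertices.
Section \ref{sec:Kn} proves the characterization of $M(K_{r+1})$
(Theorem \ref{thm:Kn}) from first principles and deduces that this
matroid is extremal (Corollary \ref{cor:Kn}).  Section
\ref{sec:Dowling}, which is not needed for those results, gives short
proofs of \cite[Theorems 5.3(a) and 6.2]{Bonin}, again under fewer
hypotheses (Corollary \ref{cor:Kn2} and Theorem \ref{thm:Dowling}).
We do not revisit the other families treated in \cite{Bonin}.

\section{Background}\label{sec:background}

Our terminology is that of Oxley \cite{Oxley}.  Matroids are finite,
$E$ denotes the ground set of the matroid $M$ under discussion, and
$[n]=\{1,2,\ldots,n\}$.  Lines and planes are flats of ranks two and
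three.

For fixed $h$ and $s$, the number of flats of rank $h$ and size $s$ is
a valuative invariant \cite[Theorem 5.6]{BK}.  Hence so is any linear
combination of these numbers.  These are the only invariants to which
we apply the following criterion \cite[Lemma 4.3]{FF}.

\begin{thm}\label{thm:FF}
  Let $f_1,f_2,\ldots,f_t$ be valuative invariants with values in
  $\mathbb{R}$.  From the rank-$r$ matroids on $n$ elements, keep
  those that maximize $f_1$; from these, keep those that maximize
  $f_2$; and so on through $f_t$.  If the matroids that remain all
  give one point of $\Omega_{r,n}$, then they are extremal.
\end{thm}

Replacing $f_i$ by $-f_i$ lets us minimize at any step.

\section{Cycle matroids of complete graphs}\label{sec:Kn}

The lemma below is essentially the case of complete graphs in a
theorem of Seymour \cite{Seymour}.  This case takes only a few lines.

\begin{lemma}\label{lem:stars}
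  Let $M$ be a rank-$r$ matroid on the edge set of $K_{r+1}$.  If, for
  each vertex $v$, the edges that avoid $v$ form a flat of $M$, then
  $M=M(K_{r+1})$.
\end{lemma}

\begin{proof}
  A nonempty forest $X$ has an edge $e$ that is its only edge at some
  vertex $v$.  The flat given by $v$ contains $X-\{e\}$ but not $e$,
  so $X$ is not a circuit of $M$.  Thus, forests are independent in
  $M$.

  Now take a cycle, with vertex set $S$.  The edges with both ends in
  $S$ form an intersection of the given flats, and so form a flat.
  Adding the other $r+1-|S|$ vertices to $S$ one at a time gives a
  strictly increasing chain of flats, so this flat has rank at most
  $|S|-1$.  The cycle has $|S|$ edges, so it is dependent in $M$.
\end{proof}

The next theorem includes the one stated in Section \ref{sec:intro}.
(When $r=4$, the only rank-$4$ flat is $E$, which has ten elements.)

\begin{thm}\label{thm:Kn}
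  Let $M$ be a simple matroid of rank $r$ and size $\binom{r+1}{2}$
  whose planes have size $3$, $4$, or $6$ and whose rank-$4$ flats
  have size at most $10$.  Then $M$ has at most $\binom{r+1}{3}$ lines
  of size $3$, with equality if and only if $M$ is isomorphic to
  $M(K_{r+1})$.
\end{thm}

\begin{proof}
  The triangles of $K_{r+1}$ show that $M(K_{r+1})$ attains the bound.
  For $r\leq 2$, there is no other simple matroid of this rank and
  size, so let $r\geq 3$.

  We first prove the bound, following \cite{Bonin}.  Fix $e\in E$, and
  let $L_1,L_2,\ldots,L_m$ be the $3$-point lines through $e$.  For
  $i\ne j$, the five elements of $L_i\cup L_j$ span a plane, which has
  exactly one more element, $a_{ij}=a_{ji}$.  This plane is also
  spanned by $L_i\cup\{a_{ij}\}$, so
  \begin{equation}\label{eq:key}
    \text{a flat that contains $L_i$ contains $a_{ij}$ if and only if
      it contains $L_j$.}
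  \end{equation}
  Three of the lines have seven elements in all and so are not
  coplanar.  Thus, $a_{ij}$ is on none of the lines, and
  $a_{ij}\ne a_{ik}$ for $j\ne k$.  Also, $a_{ij}\ne a_{kl}$ when the
  four indices are distinct: otherwise, by \eqref{eq:key}, the
  rank-$4$ flat $\cl(L_i\cup L_j\cup L_k)$ would contain $L_l$, and
  these four lines along with $a_{ij}$ and $a_{ik}$ would give it
  eleven elements.  Therefore
  \begin{equation}\label{eq:count}
    \binom{m+2}{2}=1+2m+\binom{m}{2}\leq |E|=\binom{r+1}{2},
  \end{equation}
  so $m\leq r-1$.  Summing over $e$ shows that there are at most
  $\frac{r-1}{3}\binom{r+1}{2}=\binom{r+1}{3}$ lines of size $3$.

  Now assume that equality holds, so $m=r-1$ for every $e$.  Call a
  hyperplane \emph{large} if it has $\binom{r}{2}$ elements, that is,
  if it omits exactly $r$ elements.  We claim that \emph{each element
    $e$ is in exactly $r-1$ large hyperplanes, and their intersection
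    is $\{e\}$}.

  Equality in \eqref{eq:count} says that the lines $L_i$ and the
  elements $a_{ij}$ exhaust $E$.  Thus, these $r-1$ concurrent lines
  span $M$, and so the lines other than $L_j$ span a hyperplane $H_j$
  that does not contain $L_j$.  By \eqref{eq:key},
  $$E-H_j=(L_j-\{e\})\cup\{a_{ij}\,:\,i\ne j\}.$$
  Hence $H_1,H_2,\ldots,H_{r-1}$ are large and their intersection is
  $\{e\}$.  Any other hyperplane through $e$ fails to contain $s$ of
  the lines, where $2\leq s\leq r-1$.  It omits two elements of each
  of those lines and, by \eqref{eq:key}, it omits $a_{ij}$ whenever it
  contains exactly one of $L_i$ and $L_j$.  So it omits at least
  $$2s+s(r-1-s)=r+(s-1)(r-s)>r$$
  elements and is not large.  This proves the claim.

  Let $V$ be the set of large hyperplanes.  Counting the pairs $(e,H)$
  with $e\in H\in V$ gives
  $$|V|\binom{r}{2}=(r-1)\binom{r+1}{2},$$
  so $|V|=r+1$.  By the claim, each element is omitted by exactly two
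  members of $V$, and this pair determines the element.  Since
  $|E|=\binom{r+1}{2}$, this identifies $E$ with the edge set of the
  complete graph on $V$.  The edges that avoid a vertex $H\in V$ are
  precisely the elements of the flat $H$, so Lemma \ref{lem:stars}
  completes the proof.
\end{proof}

\begin{cor}\label{cor:Kn}
  The matroid $M(K_{r+1})$ is extremal.
\end{cor}

\begin{proof}
  For a rank-$r$ matroid $M$ of size $\binom{r+1}{2}$, let $f(M)$ be
  the total number of nonempty rank-$0$ flats, rank-$1$ flats of size
  more than $1$, planes of size other than $3$, $4$, or $6$, and
  rank-$4$ flats of size more than $10$.  Then $f$ is a nonnegative
  valuative invariant, and $f(M)=0$ exactly when $M$ satisfies the
  hypotheses of Theorem \ref{thm:Kn}.  The flats of $M(K_{r+1})$ are
  the edge sets of vertex-disjoint unions of complete graphs, so
  $f(M(K_{r+1}))=0$.  Minimizing $f$ and then maximizing the number of
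  $3$-point lines therefore leaves only $M(K_{r+1})$, and Theorem
  \ref{thm:FF} applies.
\end{proof}

\section{Dowling geometries}\label{sec:Dowling}

Fix integers $r\geq 3$ and $g\geq 1$, and set
$\alpha_h=h+g\binom{h}{2}$.  As in \cite{Bonin}, a rank-$h$ flat is
\emph{large} if it has $\alpha_h$ elements; for $g=1$, this agrees
with the usage above.  Let $\mathcal{C}_{r,g}$ be the class of simple
matroids of rank $r$ and size $\alpha_r$ whose rank-$(r-2)$ flats have
size at most $\alpha_{r-2}$.

We recall some standard facts about the Dowling geometry $Q_r(G)$,
where $G$ is a group of order $g$ or, if $r=3$, a quasigroup of order
$g$ (see \cite{BBB,Dowling}).  Its ground set consists of a basis
$\{b_1,b_2,\ldots,b_r\}$ and $g$ further elements on each line
$\cl(\{b_i,b_j\})$.  Its rank-$h$ flats have at most $\alpha_h$
elements, so it is in $\mathcal{C}_{r,g}$.  The $r$ hyperplanes
spanned by subsets of this basis are large and, if $g\geq 2$, there
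are $\binom{r}{3}g^2$ lines of size $3$.  As in \cite{Bonin}, we
recognize Dowling geometries by the following axioms, from \cite{BB}
for $r\geq 4$ and \cite{BBB} for $r=3$.

\begin{thm}\label{thm:axioms}
  Let $B=\{b_1,b_2,\ldots,b_r\}$ be a basis of a simple matroid $M$ of
  rank $r\geq 3$, and set $E_{ij}=\cl(\{b_i,b_j\})-B$ for $i\ne j$.
  Suppose that the sets $E_{ij}$ are nonempty and cover $E-B$, and
  that $|\cl(\{x,y\})|\geq 3$ whenever $x\in E_{ij}$ and $y\in E_{ik}$
  with $i$, $j$, $k$ distinct.  Then $M$ is isomorphic to $Q_r(G)$ for
  some group $G$ or, if $r=3$, some quasigroup $G$.
\end{thm}

The proofs of \cite[Theorems 5.3 and 6.2]{Bonin} study the
intersections of large hyperplanes by induction on the rank, with
separate arguments for ranks three and four.  The next lemma replaces
this by one use of inclusion/exclusion.

\begin{lemma}\label{lem:IE}
  Let $H_1,H_2,\ldots,H_t$ be the large hyperplanes of
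  $M\in\mathcal{C}_{r,g}$, and set $D_i=E-H_i$.  If $t\geq r$, then
  any two of the sets $D_i$ share exactly $g$ elements, each element
  of $M$ is in one or two of these sets, and $t\leq r+1/g$.
\end{lemma}

\begin{proof}
  We have $|D_i|=1+g(r-1)$.  For $i\ne j$, the set $H_i\cap H_j$ lies
  in a flat of rank $r-2$, so
  $$|D_i\cap D_j|=\alpha_r-2\alpha_{r-1}+|H_i\cap H_j|\leq
  \alpha_r-2\alpha_{r-1}+\alpha_{r-2}=g.$$ Choose any $r$ of the sets
  $D_i$, and let $d(x)$ be the number of chosen sets that contain $x$.
  Then
  $$\sum_{x\in E}\left(d(x)-\binom{d(x)}{2}\right)\geq
  r\bigl(1+g(r-1)\bigr)-g\binom{r}{2}=|E|.$$ Each summand is at most
  $1$, and it is $1$ only if $d(x)\in\{1,2\}$.  So equality holds,
  $d(x)\in\{1,2\}$ for all $x$, and any two chosen sets share $g$
  elements.  Any three of the sets can be among those chosen, so the
  first two assertions follow.  Finally, $D_1$ contains the $t-1$
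  disjoint sets $D_1\cap D_j$ with $j>1$, so $g(t-1)\leq 1+g(r-1)$.
\end{proof}

\begin{cor}\label{cor:Kn2}
  A matroid in $\mathcal{C}_{r,1}$ has at most $r+1$ large
  hyperplanes, and one that has $r+1$ is isomorphic to $M(K_{r+1})$.
\end{cor}

\begin{proof}
  Lemma \ref{lem:IE} gives the bound.  If $t=r+1$, then the
  $\binom{r+1}{2}$ sets $D_i\cap D_j$ are distinct singletons, so they
  exhaust $E$.  Identify the element of $D_i\cap D_j$ with the edge
  $\{i,j\}$ and apply Lemma \ref{lem:stars}.
\end{proof}

The next result is \cite[Theorem 6.2]{Bonin} without the hypothesis
that there is a gap in size between the large flats and the other
flats of the same rank.

\begin{thm}\label{thm:Dowling}
  Let $M\in\mathcal{C}_{r,g}$, where $g\geq 2$.  At most $r$
  hyperplanes of $M$ are large.  If exactly $r$ are large, then
  \begin{itemize}
  \item[(a)] $M$ has a basis all of whose subsets span large flats,
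    and
  \item[(b)] $M$ has at most $\binom{r}{3}g^2$ lines of size $3$, with
    equality if and only if $M$ is a Dowling geometry over a group
    (or, if $r=3$, a quasigroup) of order $g$.
  \end{itemize}
  Consequently, these Dowling geometries are extremal.
\end{thm}

\begin{proof}
  Lemma \ref{lem:IE} gives $t\leq r$.  Let $t=r$.  By that lemma, $E$
  is partitioned into the $g$-element sets $E_{ij}=D_i\cap D_j$ and
  $r$ singletons $\{b_i\}$, where $b_i$ is the element of $D_i$ that
  is in no other $D_j$.  Set $B=\{b_1,b_2,\ldots,b_r\}$.  The
  hyperplane $H_i$ contains $B-\{b_i\}$ but not $b_i$, so $B$ is a
  basis and $H_i=\cl(B-\{b_i\})$.  Thus, for $I\subseteq[r]$,
  \begin{equation}\label{eq:span}
    \cl(\{b_i\,:\,i\in I\})=\bigcap_{j\in[r]-I}H_j=
    \{b_i\,:\,i\in I\}\cup\bigcup_{\substack{i,j\in I\\ i<j}}E_{ij}.
  \end{equation}
  This flat has $\alpha_{|I|}$ elements, which proves (a).

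  Let $L$ be a $3$-point line.  It is none of the $(g+2)$-point lines
  $\cl(\{b_i,b_j\})$, so by \eqref{eq:span} it meets at least three of
  the sets $D_i$.  If $L$ meets $D_i$, then $|L\cap H_i|\leq 1$, so
  $|L\cap D_i|\geq 2$.  Since each of its three elements is in at most
  two of the sets, $L$ meets exactly three of them, say $D_i$, $D_j$,
  and $D_k$, and it has one element in each of $E_{ij}$, $E_{ik}$, and
  $E_{jk}$.  Any two of these elements determine $L$, so each triple
  $\{i,j,k\}$ accounts for at most $g^2$ lines.  This gives the bound
  in (b).  If it is attained, then, for all distinct $i$, $j$, $k$,
  every pair $x\in E_{ij}$, $y\in E_{ik}$ is on a $3$-point line.  By
  Theorem \ref{thm:axioms}, $M$ is then isomorphic to some $Q_r(G)$,
  and $|E|=\alpha_r$ gives $|G|=g$.  The converse was noted above.

  As in the proof of Corollary \ref{cor:Kn}, minimizing a count of
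  forbidden flats isolates $\mathcal{C}_{r,g}$.  Maximizing the number
  of large hyperplanes, and then the number of $3$-point lines, leaves
  the geometries $Q_r(G)$ with $|G|=g$.  These have the same
  $\mathcal{G}$-invariant \cite[Proposition 4.8]{BK}, and that
  invariant determines all valuative invariants \cite{DF}.  So they
  give one point of $\Omega_{r,\alpha_r}$, and Theorem \ref{thm:FF}
  applies.
\end{proof}

\end{document}
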